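\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fz}{\mathfrak z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Grit}{\operatorname{Grit}}
\newcommand{\Borch}{\operatorname{Borch}}

\begin{document}

\title[An elementary proof of the theta block identities]
{An elementary proof of the theta block identities for paramodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
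Gritsenko and Wang showed that the additive lifts of a four-parameter series
of theta blocks of weight $2$ are Borcherds products. We give a short proof
of their theorem which uses no modular forms on orthogonal groups and no
information on the divisor of a Borcherds product. Both sides of the identity
are symmetric power series in two variables, and the first term in which they
differed would be a Jacobi form vanishing to an impossible order. The same
argument proves the theta block conjecture in every weight.
\end{abstract}

\maketitle

\section{Introduction}

A Jacobi form can give rise to a paramodular form through a sum, the lifting
of Gritsenko \cite{G94}, or through a product, the lifting of Borcherds
\cite{Bo95, Bo98} in the version of Gritsenko and Nikulin \cite{GN98}.
Gritsenko, Poor and Yuen \cite{GPY} asked when the two constructions have the
same outcome. The answer involves the functions
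\begin{align*}
\eta(\tau)&=q^{\frac1{24}}\prod_{\nu\ge1}(1-q^\nu),\\
\vartheta(\tau,z)&=q^{\frac18}(\zeta^{\frac12}-\zeta^{-\frac12})
\prod_{\nu\ge1}(1-q^\nu)(1-q^\nu\zeta)(1-q^\nu\zeta^{-1}),
\end{align*}
where $e(x)=e^{2\pi ix}$, $q=e(\tau)$ and $\zeta=e(z)$. Write
$\vartheta_d=\vartheta(\tau,dz)$. A {\it pure theta block} is a product of
functions $\vartheta_d$ and an integral power of $\eta$ (see \cite{GSZ}).
Those of order one in $q$ have the shape
\begin{equation}\label{block}
\phi=\eta^{24-3n}\,\vartheta_{d_1}\cdots\vartheta_{d_n},
\qquad d_1,\dots,d_n\in\ZZ\setminus\{0\},
\end{equation}
with weight $k=12-n$ and index $N=\frac12\sum d_j^2$.
\smallskip

\noindent
{\bf Theta block conjecture} (\cite{GPY}).
{\it If the function $\phi$ in \eqref{block} is a holomorphic Jacobi form of
positive weight and positive integral index, then its additive lift is the
Borcherds product of $-(\phi|T_-(2))/\phi$.}
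\smallskip

For $\mathbf a=(a_1,a_2,a_3,a_4)\in\ZZ^4$, Gritsenko, Skoruppa and Zagier
\cite{GSZ} introduced the theta block of weight $2$
$$
\phi_{2,\mathbf a}=\eta^{-6}\prod_{1\le i\le j\le4}\vartheta_{a_i+\dots+a_j}
\quad\text{of index}\quad
N(\mathbf a)=\frac12\sum_{1\le i\le j\le4}(a_i+\dots+a_j)^2 .
$$
Our aim is a new proof of the conjecture for this series. The notation is
explained in \S\ref{sec:lifts}.

\begin{theorem}[Gritsenko--Wang \cite{GW}]\label{main}
Let $\mathbf a\in\ZZ^4$ and suppose that $\phi_{2,\mathbf a}\not\equiv0$. Then
$$
\Grit(\phi_{2,\mathbf a})=
\Borch\left(-\frac{\phi_{2,\mathbf a}|T_-(2)}{\phi_{2,\mathbf a}}\right)
\in M_2(\Gamma_{N(\mathbf a)}^+).
$$
\end{theorem}

The earlier proofs compare the divisors of two modular forms on an orthogonal
group. The one in \cite{GW} needs both lifting theorems in signature $(2,6)$,
Borcherds' formula for the divisor, short representatives of the $125$
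classes in the discriminant group of $A_4^\vee(5)$, the Eichler criterion and
Koecher's principle. Dittmann and Wang \cite{DW} treated eight root systems by
comparing divisors. Wang and Williams \cite[Theorem 1.3]{WW} then proved the
whole conjecture from an identity for the lattices $D_n$, $n\le11$, known
before for $n\le8$ (see \cite{GPY, G18}). They use Borcherds' singular
additive and multiplicative lifts, and a Koecher principle for forms with
poles on a hyperplane arrangement.

We also work with the identity for $D_n$, but we regard it as an identity of
formal power series. In this form it follows from the transformation laws of
Jacobi forms, the valence formula for $\SL_2(\ZZ)$ and Lagrange
interpolation. Borcherds' theorem and Koecher's principle play no part.
Gritsenko's theorem for classical Jacobi forms is quoted only at the end, to
see that the common value of the two sides converges to a paramodular form.

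The mechanism is due to Aoki \cite{Ao}: the first nonzero coefficient of a
symmetric Fourier--Jacobi series vanishes to high order in $q$. It is used in
\cite{Ao, AIP, WW} to bound dimensions of spaces of modular forms. Here we
apply it to the difference of the sum and the product, and combine it with a
direct proof of the vanishing statement that is needed
(Lemma \ref{vanishing}).

\section{Paramodular forms and the two liftings}\label{sec:lifts}

We use the conventions of \cite{GW}. Thus $\Gamma_N\subset\Sp_2(\QQ)$ is the
paramodular group of level $N$, the group $\Gamma_N^+$ is its extension by
the Fricke involution $V_N$, and $\chi_N$ is trivial on $\Gamma_N$ with
$\chi_N(V_N)=-1$. Points of the Siegel upper half plane $\HH_2$ are written
$\left(\begin{smallmatrix}\tau&z\\z&\omega\end{smallmatrix}\right)$. The
spaces of holomorphic and of weak Jacobi forms of weight $k$ and index $N$
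are $J_{k,N}$ and $J^w_{k,N}$ (see \cite{EZ}).

For a Jacobi form $f=\sum_{\nu\ge0}f_\nu(z)q^\nu$ of weight $k$ and for
$m\ge1$, put
\begin{equation}\label{hecke}
(f|T_-(m))(\tau,z)=\frac1m\sum_{\substack{ad=m,\ a>0\\0\le b<d}}
a^k f\Bigl(\frac{a\tau+b}d,az\Bigr).
\end{equation}
This operator preserves the weight and multiplies the index by $m$
(see \cite[\S4]{EZ}). Carrying out the sum over $b$ and writing $\mu$ for
$d$, we find
\begin{equation}\label{series}
\sum_{m\ge1}(f|T_-(m))\,p^m
=\sum_{a,\mu\ge1}\ \sum_{\nu\ge0}a^{k-1}f_{\nu\mu}(az)\,(q^\nu p^\mu)^a ,
\end{equation}
where $p$ is a formal variable.

\begin{theorem}[\cite{G94}]\label{grit}
Let $\phi\in J_{k,N}$ have constant Fourier coefficient zero. Then the series
$$
\Grit(\phi)=\sum_{m\ge1}(\phi|T_-(m))\,e(mN\omega)
$$
converges on $\HH_2$ to an element of $M_k(\Gamma_N^+,\chi_N^k)$.
\end{theorem}

\begin{definition}[\cite{GN98}]
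Let $\psi=\sum c(\nu,r)q^\nu\zeta^r\in J^w_{0,N}$ have integral
coefficients, and put $C=\frac14\sum_r r^2c(0,r)$. The {\it Borcherds
product} $\Borch(\psi)$ is the analytic continuation, from large
$\operatorname{Im}\omega$, of
\begin{equation}\label{borch}
\eta^{c(0,0)}\prod_{r>0}\Bigl(\frac{\vartheta_r}\eta\Bigr)^{c(0,r)}
e(C\omega)\,
\exp\Bigl(-\sum_{m\ge1}(\psi|T_-(m))\,e(mN\omega)\Bigr).
\end{equation}
\end{definition}

\begin{remark}\label{sign}
The quotient $-(\phi|T_-(2))/\phi$ is the same for $\phi$ and $-\phi$, while
$\vartheta_{-d}=-\vartheta_d$. So when some $d_j$ in \eqref{block} are
negative, Theorem \ref{main} presupposes a choice of sign: the factor
$\vartheta_{|d_j|}$ in \eqref{borch} is to be read as $\vartheta_{d_j}$. We
adopt this convention. It multiplies \eqref{borch} by
$\prod_j\operatorname{sgn}(d_j)$.
\end{remark}

\section{Weak Jacobi forms for the lattice $D_n$}\label{sec:Dn}

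Throughout this section $1\le n\le11$. We equip $\CC^n$ with the standard
bilinear form and the standard basis $e_1,\dots,e_n$, and we consider the
even lattice
$$
D_n=\{x\in\ZZ^n: x_1+\dots+x_n\in2\ZZ\},\qquad
D_n^\vee=\ZZ^n\cup(\ZZ+\tfrac12)^n .
$$
For $\fz=(z_1,\dots,z_n)\in\CC^n$ we write $\zeta_j=e(z_j)$ and
$\zeta^\ell=e((\ell,\fz))$.

\begin{definition}
The space $J^w_{k,D_n,m}$ of {\it weak Jacobi forms} of weight $k$ and index
$m$ consists of the holomorphic functions
$f=\sum_{\nu\ge0}\sum_{\ell\in D_n^\vee}c(\nu,\ell)q^\nu\zeta^\ell$ on
$\HH\times\CC^n$ such that
\begin{align}
f\Bigl(\frac{a\tau+b}{c\tau+d},\frac{\fz}{c\tau+d}\Bigr)
&=(c\tau+d)^k\,e\Bigl(\frac{mc\,(\fz,\fz)}{2(c\tau+d)}\Bigr)f(\tau,\fz),
\label{modular}\\
f(\tau,\fz+x\tau+y)&=q^{-m(x,x)/2}\,\zeta^{-mx}f(\tau,\fz)
\label{elliptic}
\end{align}
for all $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$
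and $x,y\in D_n$.
\end{definition}

With $\fz$ in place of $z$, formula \eqref{hecke} defines an operator
$J^w_{k,D_n,1}\to J^w_{k,D_n,m}$ (see \cite{G94a}), and \eqref{series}
remains valid.

\begin{lemma}\label{vanishing}
Let $m\ge1$ and $f\in J^w_{0,D_n,m}$. If $f=O(q^m)$, then $f=0$.
\end{lemma}

\begin{proof}
Suppose that $f\ne0$. Let $s\ge m$ be its order in $q$, and let $S$ be the
nonempty set of all $\ell\in D_n^\vee$ with $c(s,\ell)\ne0$.

{\it Step 1: the set $S$ is small.} By \eqref{elliptic},
$$
c(s,\ell)=c\bigl(s+(\ell,x)+\tfrac m2(x,x),\ \ell+mx\bigr),\qquad x\in D_n .
$$
Since $s$ is minimal, $(\ell,x)+\frac m2(x,x)\ge0$ for $\ell\in S$. The
vectors $x=\pm2e_i$ and $x=\pm e_i\pm e_j$ give
\begin{equation}\label{support}
|\ell_i|\le m,\qquad |\ell_i|+|\ell_j|\le m\qquad(\ell\in S,\ i\ne j).
\end{equation}
In particular $S$ is finite.

{\it Step 2: many moments vanish.} Write
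$f=\sum_\alpha F_\alpha(\tau)\fz^\alpha$, and choose $F_\alpha\ne0$ with
$w=|\alpha|$ as small as possible. The exponential factor in \eqref{modular}
equals $1$ at $\fz=0$. Comparing the terms of degree $w$, we see that
$F_\alpha$ is a modular form of weight $w$ for $\SL_2(\ZZ)$. It is $O(q^m)$,
so $w\ge12m$ by the valence formula. Hence all derivatives of $f$ in $\fz$ of
order less than $12m$ vanish at $\fz=0$. Taking their coefficients of $q^s$,
we obtain
\begin{equation}\label{moments}
\sum_{\ell\in S}c(s,\ell)H(\ell)=0
\quad\text{for every polynomial $H$ with $\deg H<12m$.}
\end{equation}

{\it Step 3: interpolation.} Let $\lambda\in S$, and put
$$
A_1=\{\ell_1:\ell\in S\},\qquad
A_j=\{\ell_j:\ell\in S,\ \ell_1=\lambda_1\}\quad(2\le j\le n).
$$
The polynomial
$$
H_\lambda(X)=\prod_{j=1}^n\ \prod_{v\in A_j\setminus\{\lambda_j\}}(X_j-v)
$$
vanishes on $S\setminus\{\lambda\}$ but not at $\lambda$. To contradict
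\eqref{moments}, it is enough to find $\lambda$ with $\deg H_\lambda<12m$.

Let $t$ be the largest absolute value of a coordinate of a point of $S$.
After renumbering the coordinates, we can choose $\lambda\in S$ with
$|\lambda_1|=t$. Put $u=\min(t,m-t)\ge0$. The coordinates of a vector of
$D_n^\vee$ are congruent to one another modulo $\ZZ$, so \eqref{support} gives
$$
A_1\subset\tfrac12\ZZ\cap[-t,t],\qquad
A_j\subset(\lambda_1+\ZZ)\cap[-u,u]\quad(j\ge2).
$$
Therefore $\deg H_\lambda\le4t+2(n-1)u$. If $n\le10$, then
$$
\deg H_\lambda\le4t+18u\le4t+7t+11(m-t)=11m,
$$
and we are done. This is the only case needed for Theorem \ref{main}.

If $n=11$, then $\deg H_\lambda\le4t+20u\le4t+8t+12(m-t)=12m$. Equality
throughout forces $t=m/2$ and $A_1=\frac12\ZZ\cap[-t,t]$. In that event there
is $\lambda'\in S$ with $\lambda'_1=t-\frac12$. Its sets $A_j$, $j\ge2$, lie
in $(t-\frac12+\ZZ)\cap[-t,t]$, which has $m$ elements. So
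$\deg H_{\lambda'}\le2m+10(m-1)<12m$.
\end{proof}

\begin{remark}
The use of the lowest Taylor coefficient in Step 2 goes back to
\cite[\S3]{EZ}. For forms invariant under the Weyl group, the lemma could
also be deduced from Wirthm\"uller's structure theorem \cite{Wi}. Vanishing
orders of Jacobi forms of lattice index are studied in \cite{LW}.
\end{remark}

From now on $k=12-n$. As in \cite{GPY, G18, WW}, we consider
$$
\Theta(\tau,\fz)=\eta(\tau)^{24-3n}\prod_{j=1}^n\vartheta(\tau,z_j).
$$
The function $\vartheta$ has weight $\frac12$, index $\frac12$ and the
multiplier system of $\eta^3$, and
$\vartheta(\tau,z+x\tau+y)=(-1)^{x+y}q^{-x^2/2}\zeta^{-x}\vartheta(\tau,z)$
for $x,y\in\ZZ$. So $\Theta$ has the trivial multiplier system of
$\eta^{24}$, and the signs cancel for translations by $D_n$. Thus
$\Theta\in J^w_{k,D_n,1}$. With
$\delta(\fz)=\prod_j(\zeta_j^{1/2}-\zeta_j^{-1/2})$ we have
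\begin{equation}\label{theta}
\Theta=\sum_{\nu\ge1}\Theta_\nu(\fz)q^\nu
=q\,\delta\prod_{\nu\ge1}\Bigl((1-q^\nu)^{2k}
\prod_{j=1}^n(1-q^\nu\zeta_j)(1-q^\nu\zeta_j^{-1})\Bigr).
\end{equation}
The next lemma is a standard observation (compare \cite{GPY, GW}).

\begin{lemma}\label{quotient}
For $m\ge0$, the quotient $g_m=(\Theta|T_-(m+1))/\Theta$ belongs to
$J^w_{0,D_n,m}$ and has integral Fourier coefficients. The form $\Psi=-g_1$
satisfies
\begin{equation}\label{psi}
\Psi=2k+\sum_{j=1}^n(\zeta_j+\zeta_j^{-1})+O(q).
\end{equation}
\end{lemma}

\begin{proof}
The quotient transforms with weight $0$ and index $m$. The function $\Theta$
vanishes exactly on the hypersurfaces $z_j\in\ZZ\tau+\ZZ$, to order one. Each
term $\Theta(\frac{a\tau+b}d,a\fz)$ of the numerator vanishes there too,
because $a(\ZZ\tau+\ZZ)\subset\ZZ\frac{a\tau+b}d+\ZZ$. So $g_m$ is
holomorphic.

Let $R=\ZZ[\zeta^\ell:\ell\in D_n^\vee]$. By \eqref{theta}, $\Theta$ is
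$q\delta$ times a unit of $R[[q]]$. Since $k\ge1$ and $\delta(\fz)$ divides
$\delta(a\fz)$ in $R$, formula \eqref{series} shows that the numerator lies
in $q\delta R[[q]]$. Hence $g_m\in R[[q]]$. The same formula gives
$\Theta|T_-(2)=\Theta_2\,q+O(q^2)$. So $\Psi=-\Theta_2/\Theta_1+O(q)$, and
\eqref{psi} can be read off from \eqref{theta}.
\end{proof}

We can now prove the identity of \cite[Theorem 1.3]{WW} at the level of
power series.

\begin{theorem}\label{formal}
As formal power series in $p$,
\begin{equation}\label{identity}
\sum_{m\ge1}(\Theta|T_-(m))\,p^m
=\Theta\,p\,\exp\Bigl(-\sum_{m\ge1}(\Psi|T_-(m))\,p^m\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Call the two sides $G$ and $B$, and expand them as power series in $q$ and
$p$ over $R\otimes\QQ$. We first check, by the calculations familiar from
\cite{G94} and \cite{GN98}, that both are symmetric in $q$ and $p$. Since
$\Theta_0=0$, formula \eqref{series} reads
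$$
G=\sum_{a,\nu,\mu\ge1}a^{k-1}\Theta_{\nu\mu}(a\fz)\,(q^\nu p^\mu)^a,
$$
which is symmetric. Next, let $c(\nu,\ell)$ be the Fourier coefficients of
$\Psi$. Then
$$
B=qp\,\delta\prod_{\substack{\nu,\mu\ge0\\(\nu,\mu)\ne(0,0)}}\
\prod_{\ell\in D_n^\vee}(1-q^\nu p^\mu\zeta^\ell)^{c(\nu\mu,\ell)} .
$$
Indeed, the factors with $\mu\ge1$ make up the exponential in
\eqref{identity}, by \eqref{series} in weight $0$ and the expansion
$\log(1-X)=-\sum_{a\ge1}X^a/a$. The factors with $\mu=0$ make up
$\Theta/(q\delta)$, by \eqref{theta} and \eqref{psi}. So $B$ is symmetric too.

Now write
$$
G=\Theta\,p\sum_{m\ge0}g_mp^m,\qquad B=\Theta\,p\sum_{m\ge0}h_mp^m,
\qquad g_0=h_0=1 .
$$
We have $g_m\in J^w_{0,D_n,m}$ by Lemma \ref{quotient}. Also
$h_m\in J^w_{0,D_n,m}$, because it is a linear combination of products
$\prod_i\Psi|T_-(m_i)$ with $\sum m_i=m$. Suppose that $G\ne B$, and let
$m\ge1$ be minimal with $f=g_m-h_m\ne0$. Then $G-B$ is divisible by
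$p^{m+1}$, hence by $q^{m+1}$. Its coefficient of $p^{m+1}$ is $\Theta f$,
and $\Theta$ has order one in $q$. Thus $f=O(q^m)$, contrary to
Lemma \ref{vanishing}.
\end{proof}

\section{Applications}

\subsection{The proof of Theorem \ref{main}}
We restrict \eqref{identity} to a line.

\begin{proposition}\label{line}
Let $\phi$ be as in \eqref{block}, with $1\le n\le11$ and $N\in\ZZ$. If
$\phi\in J_{k,N}$, then $\psi=-(\phi|T_-(2))/\phi$ is a weak Jacobi form with
integral coefficients, and
$$
\Grit(\phi)=\Borch(\psi)\in M_k(\Gamma_N^+,\chi_N^k).
$$
\end{proposition}

\begin{proof}
Since $\sum d_j\equiv\sum d_j^2=2N\pmod 2$, the vector
$\mathbf d=(d_1,\dots,d_n)$ lies in $D_n$. The substitution $\fz=z\mathbf d$
therefore takes weak Jacobi forms of index $m$ for $D_n$ to classical ones of
index $mN$, and by \eqref{hecke} it commutes with the Hecke operators. It
takes $\Theta$ to $\phi\not\equiv0$, and hence $\Psi$ to $\psi$. By
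Lemma \ref{quotient}, $\psi\in J^w_{0,N}$ has integral coefficients and
$$
\psi=2k+\sum_{j=1}^n(\zeta^{d_j}+\zeta^{-d_j})+O(q).
$$
So in \eqref{borch} we have $C=N$, and the theta block in front is
$\eta^{2k-n}\prod_j\vartheta_{d_j}=\phi$ (see Remark \ref{sign}). With
$p=e(N\omega)$, Theorem \ref{formal} now says that $\Grit(\phi)$ and
\eqref{borch} are the same power series in $p$.

By Theorem \ref{grit} this series converges on $\HH_2$ to an element of
$M_k(\Gamma_N^+,\chi_N^k)$. Near any $(\tau,z)$ with $\phi(\tau,z)\ne0$, the
function $\Grit(\phi)/(\phi p)$ is holomorphic for small $|p|$ and equals $1$
at $p=0$. The Taylor series in $p$ of its logarithm therefore converges for
small $|p|$, and it is the series inside the exponential in \eqref{borch}.
So \eqref{borch} converges there, and $\Grit(\phi)$ is its analytic
continuation.
\end{proof}

It remains to see that $\phi_{2,\mathbf a}$ is holomorphic at infinity. This
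is known from \cite{GSZ}. We include a direct check.

\begin{lemma}\label{holomorphic}
If $\phi_{2,\mathbf a}\not\equiv0$, then $N=N(\mathbf a)$ is a positive
integer and $\phi_{2,\mathbf a}\in J_{2,N}$.
\end{lemma}

\begin{proof}
Put $b_0=0$ and $b_i=a_1+\dots+a_i$. The ten subscripts in
$\phi_{2,\mathbf a}$ are the nonzero integers $b_j-b_i$, $0\le i<j\le4$.
Their sum $4a_1+6a_2+6a_3+4a_4$ is even, so $N$ is a positive integer and
$\phi_{2,\mathbf a}\in J^w_{2,N}$.

By the triple product identity,
$\vartheta=\sum_{s\in\ZZ+1/2}(-1)^{s-1/2}q^{s^2/2}\zeta^s$. If $q^\nu\zeta^r$
occurs in $\phi_{2,\mathbf a}$, there are therefore $s_{ij}\in\ZZ+\frac12$
with $\nu\ge-\frac14+\frac12\sum s_{ij}^2$ and $r=\sum s_{ij}(b_j-b_i)$. For
every real $x$ we get
$$
\nu+rx+Nx^2\ \ge\ -\frac14+\frac12\sum_{i<j}(s_{ij}+xb_j-xb_i)^2 .
$$
Let $y_0\le\dots\le y_4$ be the fractional parts of $xb_0,\dots,xb_4$,
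arranged in increasing order. The distance from $y$ to $\ZZ+\frac12$ is an
even function of period one, equal to $|y-\frac12|$ on $[0,1]$. So the last
sum is at least
$$
\sum_{i<j}\Bigl(y_j-y_i-\frac12\Bigr)^2
=\frac12+\sum_{i<j}\Bigl(y_j-y_i-\frac{j-i}5\Bigr)^2\ \ge\ \frac12 .
$$
The equality holds because both sides have the same quadratic part, the
linear part $\sum_j(4-2j)y_j$ and the constant term $\frac52$. Hence
$\nu+rx+Nx^2\ge0$ for all real $x$, that is, $4N\nu-r^2\ge0$.
\end{proof}

Theorem \ref{main} is now the case $n=10$, $\phi=\phi_{2,\mathbf a}$ of
Proposition \ref{line}, since $k=2$ and $\chi_N^2=1$. \qed

\subsection{Theta blocks of arbitrary weight}
The special shape of $\phi_{2,\mathbf a}$ was used only in
Lemma \ref{holomorphic}. A theta block \eqref{block} of positive weight and
positive index has $1\le n\le11$, so Proposition \ref{line} also recovers the
general result of \cite{WW}.

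\begin{corollary}[Wang--Williams]
The theta block conjecture holds in every weight.
\end{corollary}

\begin{remark}
The range $n\le11$ in Lemma \ref{vanishing} is sharp. For $n=12$ the function
$\Theta$ is itself a nonzero weak Jacobi form of weight $0$ and index $1$
which is $O(q)$.
\end{remark}

\end{document}
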